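\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\Hs}{\mathbb H^3}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\nnn}{\mathbf n}
\newcommand{\dwp}{d_{\rm WP}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\def\eproof{$\Box$\medskip}

\begin{document}
\title{Sharp bounds for the variation of holonomy and for pinching acylindrical hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant in Bridgeman and Bromberg's estimate for the derivative of complex length, and we replace the square roots in their drilling theorem by linear bounds, which are optimal. We then show that a small Schwarzian places an acylindrical manifold linearly close to one with totally geodesic convex core boundary. Here the constant cannot be universal: its sharp order is the Euler characteristic of the boundary.
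\end{abstract}

\section{Introduction}
Let $\Sigma$ be a projective structure on a closed hyperbolic surface $X$, and let $\Phi\in Q(X)$ be its Schwarzian. We write $\|\Phi(z)\|=|\Phi(z)|/\rho(z)$, where $\rho$ is the hyperbolic area density. The $L^p$-norm of this function is $\|\Phi\|_p$, and its maximum on a curve $\gamma$ is $\|\Phi\|_\gamma$.

Fix a closed geodesic $\gamma$ of length $\ell$ and lift it to the imaginary axis of the upper half plane $\U$. If its holonomy is loxodromic, normalize the developing map so that $f(e^\ell z)=e^{\cL_\gamma}f(z)$. With $\nnn=z\,\partial/\partial z$, Bridgeman and Bromberg \cite[Theorem 1.1]{BB} showed that the complex length $\cL_\gamma$ has derivative
\begin{equation}\label{formula}
d\cL_\gamma(\phi)=-\int_\gamma f^*\nnn\cdot\phi,\qquad \phi\in Q(X).
\end{equation}
Using Epstein surfaces they bounded $f^*\nnn-\nnn$ along $\gamma$ by $9K/r$, provided that $\|\Phi\|\le K$ on the $r$-neighborhood of $\gamma$, with $r<1/2$ and $K/r<1/4$. Our first result needs no neighborhood.

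\begin{theorem}\label{pointwise}
Let $\Phi$ be a holomorphic quadratic differential on $\U$ with $\|\Phi\|\le K<1/2$ on the imaginary axis $\gamma$. Then $\Phi=Sf$ for a locally univalent $f$ such that $f(it)$ tends to $0$ and $\infty$ as $t$ does, and
$$\|f_*\nnn-\nnn\|_{f\circ\gamma}\le 1-\sqrt{1-2K},\qquad \|f^*\nnn-\nnn\|_\gamma\le\frac1{\sqrt{1-2K}}-1.$$
The norms are taken in the metric $|dz|/|z|$ and the hyperbolic metric, respectively.
\end{theorem}

Together with \eqref{formula} this gives the inequality in the next theorem.

\begin{theorem}\label{main}
If $\|\Phi\|_\gamma\le K<1/2$ then $\gamma$ has loxodromic holonomy and
$$\left|d\cL_\gamma(\phi)+\int_\gamma\nnn\cdot\phi\right|\le\left(\frac1{\sqrt{1-2K}}-1\right)\ell\,\|\phi\|_\gamma.$$
The constant is best possible for every $K$ and every genus. In particular no such bound holds for $K\ge1/2$.
\end{theorem}

\subsubsection*{Application to acylindrical manifolds}
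Let $N$ be a compact, acylindrical, hyperbolizable 3-manifold whose boundary $S$ is nonempty and contains no tori, and put $\chi=|\chi(S)|$. Each $Y$ in the Weil--Petersson completion $\overline{\T(S)}$ is the conformal boundary of a geometrically finite structure $M_Y$ on $N$. Let $\Phi_Y$ be the Schwarzian of its projective boundary.

Bridgeman, Brock and Bromberg \cite{BBB} showed that if $\|\Phi_Y\|_2$ is small, then $Y$ is near a noded surface $\hat Y$ with $\|\Phi_{\hat Y}\|_\infty$ small. They bounded both quantities by a power of $\|\Phi_Y\|_2$ with exponent of order $1/\chi$. Bridgeman and Bromberg \cite[Theorem 1.4]{BB} raised the exponent to $1/2$, the best result we know of. We obtain the exponent $1$, with no smallness hypothesis.

\begin{theorem}\label{linear}
There is a universal $C$ such that for every $N$ and every $Y\in\T(S)$ some $\hat Y\in\overline{\T(S)}$ satisfies
\begin{enumerate}
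\item $\dwp(Y,\hat Y)\le C\|\Phi_Y\|_2$;
\item $\|\Phi_{\hat Y}\|_\infty\le C\|\Phi_Y\|_2$.
\end{enumerate}
The statement becomes false if either bound is replaced by $o(\|\Phi_Y\|_2)$.
\end{theorem}

One would most like to have $\Phi_{\hat Y}=0$, so that the convex core of $M_{\hat Y}$ has totally geodesic boundary. Let $\cG\subset\overline{\T(S)}$ be the set of such points. By \cite[Theorem D]{BBB}, $\dwp(Y,\cG)$ tends to zero with $\|\Phi_Y\|_2$, at a rate depending on $S$ in a non-explicit way. We show that the rate is linear, but that the constant must depend on $S$.

\begin{theorem}\label{geodesic}
There is a universal $C$ with the following properties.
\begin{enumerate}
\item For every $N$ and $Y\in\T(S)$,
$$C^{-1}\|\Phi_Y\|_2\le\dwp(Y,\cG)\le C\chi^{3/2}(\log\chi)^2\|\Phi_Y\|_2.$$
\item If $\|\Phi_Y\|_2\le C^{-1}\chi^{-3}$ then $\dwp(Y,\cG)\le C\chi\|\Phi_Y\|_2$.
\item There are manifolds $N$ with $\chi$ arbitrarily large, each having points $Y$ with $\|\Phi_Y\|_2>0$ arbitrarily small and $\dwp(Y,\cG)\ge C^{-1}\chi\|\Phi_Y\|_2$.
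\end{enumerate}
\end{theorem}

We do not know whether (2) holds without its smallness hypothesis. The theorem rests on a spectral gap of sharp order $1/\chi$ for the skinning map at its fixed point (Theorem \ref{gap}). Contraction of the skinning map in the Teichm\"uller metric is due to McMullen \cite{Mc1}. Cremaschi and Dello Schiavo \cite{CD} gave an effective version that also depends on the injectivity radius.

The proofs in \cite{BBB,BB} drill geodesics by cone deformations. We instead follow a flow on $\T(S)$ that pinches some short curves and drives the ratio $\cL_\gamma/\ell_\gamma$ to $1$ for others. The use of this ratio, and the splitting of $d\cL_\gamma$ into a central and an auxiliary term, come from Bridgeman, Bromberg and Vargas Pallete \cite{BBV}.

Throughout, $C$ and the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal. Hyperbolic area is $dA$ and Euclidean area is $|dz|^2$. The Weil--Petersson metric is dual to $\|\cdot\|_2$. We often use the Kraus--Nehari bound $\|\Phi_Y\|_\infty\le3/2$.

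\section{Holonomy along a geodesic}
\subsubsection*{Preliminaries}
Put $z=ie^w$ with $w=x+iy$. Then $\U$ becomes the strip $|y|<\pi/2$ with metric $|dw|/\cos y$, the lift of $\gamma$ is $\R$, and $\nnn=\partial/\partial w$. We have $\|dw^2\|=\cos^2y=\sech^2d(w,\R)$. If $\phi=q\,dw^2$ and $q$ has period $\ell$, we write $\phi_\gamma$ for the mean of $q$ on $[0,\ell]$.

For $\ell\le1$ the standard collar $U_\gamma$ is $\{|y|\le y_0\}/\ell\mathbb Z$, where $\cos y_0=\tanh(\ell/2)$. These collars are embedded, disjoint, and of half-width greater than $1$. Hence the points nearest to a given $z$ on the different lifts $\tilde\gamma$ are $2$-separated. Comparison with the integral of $e^{-2d(z,\cdot)}$ gives
\begin{equation}\label{sum}
\sum_{d(z,\tilde\gamma)\ge R}\sech^2d(z,\tilde\gamma)\lesssim e^{-R}\qquad(R\ge0).
\end{equation}

\subsubsection*{The Riccati equation}
The next proof is a comparison argument of a classical kind; see for example Chuaqui and Osgood \cite{CO}.

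\medskip
{\bf Proof of Theorem \ref{pointwise}:} Write $\Phi=q\,dw^2$ and $F(w)=f(ie^w)$. The equation $Sf=\Phi$ becomes $SF=q-1/2$. Its solutions are the ratios of independent solutions of $u''=\frac14(1-2q)u$. The substitutions $2u_+'/u_+=1+a$ and $2u_-'/u_-=-(1+b)$ turn this equation into
\begin{equation}\label{riccati}
a'=-a-\tfrac12a^2-q,\qquad -b'=-b-\tfrac12b^2-q.
\end{equation}
Let $\delta=1-\sqrt{1-2K}$, so that $\delta-\delta^2/2=K$. Along $\R$ we have $|a|'\le-|a|+|a|^2/2+K$, which is negative for $\delta<|a|<2-\delta$. So the solution with $a(-k)=0$ exists on $[-k,\infty)$ and has $|a|\le\delta$. A subsequential limit as $k\to\infty$ solves the equation on $\R$ with $|a|\le\delta$. Reversing $x$ gives a solution $b$ with $|b|\le\delta$.

The corresponding $u_\pm$ extend holomorphically to the strip. Put $F=u_+/u_-$. On $\R$,
$$p:=F'/F=1+(a+b)/2,\qquad |p-1|\le\delta<1.$$
Thus the $u_\pm$ are independent, and $F(x)\to0,\infty$ as $x\to-\infty,+\infty$. The two norms in the statement are $|p-1|\le\delta$ and $|1/p-1|\le\delta/(1-\delta)$. \eproof

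{\bf Proof of Theorem \ref{main}:} Now $q$ has period $\ell$. The holonomy of $\gamma$ fixes the two limits $0,\infty$ of $F$. So it is $z\mapsto e^{\cL_\gamma}z$ with $\cL_\gamma=\int_0^\ell p\,dx$, and it is loxodromic. The inequality follows from \eqref{formula}. Note also that $p$, $b=F''/F'-1$ and $a$ have period $\ell$.

For sharpness, take surfaces of a fixed genus with $\ell\to0$. Let $\theta$ be the Poincar\'e series of $dw^2$ over the lifts of $\gamma$, scaled so that $\|\theta\|_\gamma=1$. By \eqref{sum}, $\theta/dw^2\to1$ uniformly on $\R$. Take $\Phi=K\theta$ and $\phi=\theta$. The functions $a,b$ have bounded derivative and period $\ell$, so their subsequential limits are constants. Averaging \eqref{riccati} shows that each limit is a root of $t+t^2/2+K$ of modulus at most $\delta$, hence equals $-\delta$. Therefore $1/p\to(1-2K)^{-1/2}$ uniformly, and the ratio of the two sides of the inequality tends to $1$. \eproof

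Put $c_\gamma=\cL_\gamma/\ell$. Averaging \eqref{riccati} over a period and using $\delta\le2K$, we also obtain
\begin{equation}\label{ratio}
|p-1|\le2K\ \text{ on }\R,\qquad |c_\gamma-1|\le2K,\qquad|c_\gamma-1+\Phi_\gamma|\le2K^2.
\end{equation}

\section{Norms of the Schwarzian}
\subsection{Quadratic differentials on collars}
The following estimates are known; see \cite{BW} for explicit versions.

\begin{lemma}\label{collar}
Let $X$ have finite area, let $\phi\in Q(X)$, and let $\gamma$ have length $\ell\le1$.
\begin{enumerate}
\item $\ell\|\phi\|_\gamma^2\lesssim\int_{U_\gamma}\|\phi\|^2dA$.
\item $\|\phi-\phi_\gamma dw^2\|\lesssim\|\phi\|_2$ on $U_\gamma$.
\item For $0<\ell_1\le1$ we have $\|\phi\|\le C(\ell_1)\|\phi\|_2$ outside the collars of the geodesics of length at most $\ell_1$.
\end{enumerate}
\end{lemma}

{\bf Proof:} In the universal cover we have the mean value inequality
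\begin{equation}\label{mean}
\|\phi(z)\|^p\lesssim\int_{B(z,1)}\|\phi\|^pdA\qquad(p=1,2).
\end{equation}
This gives (1), as a unit ball centered on $\gamma$ covers its image $O(1/\ell)$ times. It also gives (3) away from the cusps. Writing $\phi=q\,dw^2$, it gives $|q|\lesssim\ell^{-2}\|\phi\|_2$ on $|y|=y_0$. The Fourier expansion of $q$ and the maximum principle then yield
$$|q-\phi_\gamma|\lesssim\ell^{-2}e^{-2\pi(y_0-|y|)/\ell}\|\phi\|_2.$$
Since $\cos y\le\ell+y_0-|y|$, this proves (2). The same argument applies in a cusp, where there is no constant term. \eproof

If $K=\|\Phi\|_\gamma\le1/4$, then (2) and \eqref{ratio} give $K\le|c_\gamma-1|+K/2+C\|\Phi\|_2$. Hence in this case
\begin{equation}\label{recover}
\|\Phi\|_\gamma\le2|c_\gamma-1|+C\|\Phi\|_2.
\end{equation}

\subsection{Dependence on the conformal boundary}
By \cite{Mas}, $\overline{\T(S)}$ is the augmented Teichm\"uller space. It is the union of strata $\T_\tau$, where $\tau$ is the multicurve of nodes. We include the standard argument for continuity at a noded surface.

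\begin{lemma}\label{continuity}
Let $Y_k\in\T(S)$ converge to $X\in\overline{\T(S)}$, and let $W$ be a component of $X$ minus its nodes. Normalize the Fuchsian groups of $Y_k$ to converge on $\pi_1(W)$. Then the lifts of $\Phi_{Y_k}$ to $\U$ converge locally uniformly to the lift of $\Phi_X|_W$. Moreover $\|\Phi_{Y_k}\|_2\to\|\Phi_X\|_2$.
\end{lemma}

{\bf Proof:} By Thurston's compactness theorem \cite{Thu}, any subsequence of the $M_{Y_k}$ subconverges algebraically to some $M=\Hs/\Gamma$. The univalent developing maps $f_k$ omit the limit sets, so they subconverge by Montel's theorem. The limit $f$ is equivariant for the non-elementary group $\pi_1(W)$, so it is non-constant and univalent. By Hurwitz's theorem it omits the loxodromic fixed points of $\Gamma$. Thus it maps into a component $\Omega'$ of the domain of discontinuity.

The finite type surface $W$ embeds in $\Omega'/\pi_1(W)$. The embedding is onto, since loops around punctures have nontrivial holonomy. So $W$ finitely covers a component $W'$ of the conformal boundary. By Johannson's theorem \cite{Joh} we may identify a relative compact core of $M$ with $N$, respecting the marking. By acylindricity $W\to W'\subset S$ is homotopic in $S$ to the inclusion. As $\pi_1(W)$ is closed under taking roots in the surface group, the covering has degree one. These subsurfaces fill the complement of the nodes. Hence $M$ is geometrically finite with conformal boundary $X$, so $M=M_X$ and $Sf_k\to Sf=\Phi_X$.

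The last claim follows from the Kraus--Nehari bound, since compact subsets of the surfaces $W$ carry nearly all of the area. \eproof

Let $X\in\T_\tau$, and let $\mu,\nu$ be harmonic Beltrami differentials on $X$, that is, of the form $\bar\phi/\rho$. For $\|\mu\|_\infty<1$ let $g\colon X\to X^\mu$ be quasiconformal with dilatation $\mu$. The velocity of $t\mapsto X^{\mu+t\nu}$ at $t=0$ is represented by a Beltrami differential $\nu^\mu$ with $|\nu^\mu\circ g|=|\nu|/(1-|\mu|^2)$. Put
$$\Pi(\mu,\nu)=\int_{X^\mu}\Phi_{X^\mu}\,\nu^\mu,\qquad H(\mu,\nu)=\frac d{ds}\Big|_{s=0}\Pi(s\mu,\nu)\quad(s\in\R).$$

\begin{lemma}\label{taylor}
If $\|\mu\|_\infty\le1/2$ then $\|\nu^\mu\|_p\lesssim\|\nu\|_p$ for $p=1,2$, and so $\dwp(X,X^\mu)\lesssim\|\mu\|_2$. If $\|\mu\|_\infty\le1/4$ then
$$|H(\mu,\nu)|\lesssim\|\mu\|_\infty\|\nu\|_1,\qquad|\Pi(\mu,\nu)-\Pi(0,\nu)-H(\mu,\nu)|\lesssim\|\mu\|_\infty^2\|\nu\|_1.$$
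\end{lemma}

{\bf Proof:} The lift of $g$ is $3$-quasiconformal, so it takes unit balls to sets of bounded area. The first claim follows from \eqref{mean} and Fubini's theorem.

For the second we combine the Kraus--Nehari bound with Cauchy's estimates, as in \cite{Mc3}. Consider two projective structures on $X^{s\mu}$: the boundary of $M_{X^{s\mu}}$, and the quasifuchsian structure whose other side is the mirror image of $X^{\bar t\mu}$. Let $\Psi(s,t)$ be the pairing of their difference with $\nu^{s\mu}$. Both structures vary holomorphically, so $\Psi$ is holomorphic for $|s|,|t|\le1/(2\|\mu\|_\infty)$. Their difference has sup norm at most $3$, so $|\Psi|\lesssim\|\nu\|_1$. Since $\Pi(s\mu,\nu)=\Psi(s,s)$ for real $s$, Cauchy's estimates finish the proof. \eproof

\begin{prop}\label{lipschitz}
The function $Y\mapsto\|\Phi_Y\|_2$ is Lipschitz on $\overline{\T(S)}$, with a universal constant.
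\end{prop}

{\bf Proof:} By Lemma \ref{continuity} it suffices to work on $\T(S)$. There the renormalized volume satisfies $dV_R(\nu)=\operatorname{Re}\int\Phi_Y\nu$ (see \cite[Theorem 1.1]{BBB}). So $\|\Phi_Y\|_2=\|\nabla V_R\|$, and it is enough to bound the eigenvalues of the Hessian of $V_R$. The coordinates $\mu\mapsto Y^\mu$ are geodesic at the origin \cite{Ahl}, so this Hessian is $\operatorname{Re}H$.

Let $\mu$ be an eigenvector with eigenvalue $\lambda$. Lift it to the unit disk so that $|\mu(0)|=\|\mu\|_\infty$. Then $\mu(0)=\int\mu\bar\nu_0\,dA$, where $\nu_0=3/(\pi\rho)$ is harmonic with $L^1$-norm $3$. A unimodular multiple $\nu$ of the Poincar\'e series of $\nu_0$ therefore has $\|\nu\|_1\le3$ and $\int_Y\mu\bar\nu\,dA=\|\mu\|_\infty$. By Lemma \ref{taylor}, $|\lambda|\,\|\mu\|_\infty\le|H(\mu,\nu)|\lesssim\|\mu\|_\infty$. \eproof

\section{Pinching short curves}
In this section we prove the two bounds of Theorem \ref{linear}. There are three steps.
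\begin{itemize}
\item We extend a Beltrami differential $\mu$ on $Y$ to a tensor on $M_Y$ whose $L^2$-norm on a compact core is $O(\|\mu\|_2)$.
\item We deduce that deforming the other collars changes $c_\beta$ at rate $O(\|\mu\|_2)$. The obvious bound is only $O(\|\mu\|_\infty)$.
\item This lets us deform many collars at once, almost independently.
\end{itemize}
Write $M_Y=\Hs/\Gamma$, with domain of discontinuity $\Omega$ and limit set $\Lambda$. Beltrami differentials on $Y$ are lifted to $\Omega$ and extended by zero. By acylindricity, no nontrivial element of $\Gamma$ preserves two components of $\Omega$.

\subsection{The visual extension}
We use the following facts about Epstein surfaces (\cite{Eps}, \cite[Propositions 6.4, 6.5]{Bro}; see also \cite[\S2.2]{BB2}). For $s\ge1$ we have $e^{2s}>1+2\|\Phi_Y\|_\infty$, so the Epstein surface of $e^{2s}\rho$ bounds a compact convex core $C_s\subset M_Y$. It is parametrized by a map $x_s\colon Y\to\partial C_s$ with principal stretches $\cosh s\pm e^{-s}\|\Phi_Y(z)\|$. The paths $s\mapsto x_s(z)$ are unit speed normal rays ending at $z$, and they foliate the ends. In $\Hs$, the lift $\tilde C_s$ is externally tangent at $x_s(z)$ to the horoball of points whose visual area density at $z$ exceeds $e^{2s}\rho(z)$.

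Use coordinates $x=(z,t)$ on $\Hs$. Let $m_x=\frac1\pi t^2(t^2+|z-\zeta|^2)^{-2}|d\zeta|^2$ be the visual probability measure. For a bounded Beltrami differential $\mu$ on the sphere define the complex symmetric tensor
$$h^\mu=\frac1\pi\int_\CC\mu(\zeta)h_\zeta\,|d\zeta|^2,\qquad h_\zeta=\left(d\,\frac{\bar z-\bar\zeta}{|z-\zeta|^2+t^2}\right)^2.$$
This is a form of the visual extension of Ahlfors, Thurston and Reimann; see \cite[Appendix B]{Mc2}. The tensor $h_\zeta$ is the pullback of $dz^2$ by the isometry extending $1/(z-\zeta)$. It follows that $g'(\zeta)^2g^*h_{g\zeta}=h_\zeta$ for M\"obius $g$, so the extension is equivariant. Since $|dz^2|=2t^2$, it also follows that
\begin{equation}\label{visual}
|h^\mu(x)|\le2\int|\mu|\,dm_x,\qquad|h^\mu|^2\le4u^\mu,\quad\text{where }u^\mu(x)=\int|\mu|^2dm_x.
\end{equation}
The next lemma bounds an $L^2$-norm by a boundary term, an idea taken from \cite{HK,BrB}.

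\begin{lemma}\label{energy}
If $\mu$ is a bounded Beltrami differential on $Y$, then
$$\int_{C_2}|h^\mu|^2\le2\int_{\partial C_2}u^\mu\lesssim\|\mu\|_2^2.$$
\end{lemma}

{\bf Proof:} Regard 2-tensors as 1-forms with values in the complexified cotangent bundle. Put $\vartheta=dz/t$ and $e=dt/t$. Then $\nabla_v\vartheta=\vartheta(v)e$ and $*\vartheta=ie\wedge\vartheta$. Hence $dz^2=t\,dz\otimes\vartheta$ satisfies
$$d^\nabla(dz^2)=(dt\wedge dz)\otimes\vartheta=-i*(dz^2).$$
This equation is linear and invariant under orientation preserving isometries, so it holds for $h=h^\mu$. Therefore $d\langle h\wedge\bar h\rangle=-2i|h|^2d{\rm vol}$. On any surface, $\langle h\wedge\bar h\rangle$ is at most $|h|^2$ times the area form. Stokes' theorem and \eqref{visual} give the first inequality.

Let $I(s)=\int_{\partial C_s}u^\mu$. The function $u^\mu$ is harmonic, so its flux through $\partial C_s$ is zero. The area element is $(\cosh^2s-e^{-2s}\|\Phi_Y\|^2)dA$, whose logarithmic derivative is at least $2\tanh s$. Hence $I(s)/\cosh^2s$ is non-decreasing. It tends to $\|\mu\|_2^2$, because $u^\mu(x_s(z))\to|\mu(z)|^2$ almost everywhere. \eproof

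\subsection{Derivatives of lengths}
For a geodesic $\gamma$ of length $\ell_\gamma\le1$, let $\mu_\gamma$ be $d\bar w/dw$ on the part $|y|\le\pi/4$ of $U_\gamma$ and zero elsewhere. It represents a constant complex multiple of the Fenchel--Nielsen twist field, so it defines a smooth vector field.

\begin{prop}\label{lengths}
There is a universal $\ell_0\in(0,1)$ with the following property. Let $\mu=\sum a_\gamma\mu_\gamma$, summed over the geodesics of length at most $\ell_0$, so that $\|\mu\|_2^2=2\sum\ell_\gamma|a_\gamma|^2$. Let $\beta$ be one of these geodesics and put $K_\beta=\|\Phi_Y\|_\beta$. Then
\begin{enumerate}
\item $d\log\ell_\beta(\mu)=\operatorname{Re}a_\beta+O(\|\mu\|_2)$;
\item if $K_\beta\le1/4$, then $dc_\beta(\mu)=-\bar a_\beta/2+O(K_\beta|a_\beta|)+O(\|\mu\|_2)$.
\end{enumerate}
\end{prop}

{\bf Proof:} Write $\ell=\ell_\beta$ and $\cL=\cL_\beta$, and normalize $\beta(z)=e^\cL z$. Let $A$ be the annular cover of $Y$ for $\beta$, and let $\mathbb T=\CC^*/\langle\beta\rangle$. The formulas of Gardiner and Miyachi (see \cite[\S2.1]{BBV}) are
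$$d\ell(\mu)=\frac2\pi\operatorname{Re}\int_A\mu\,dw^2,\qquad d\cL(\mu)=\frac1\pi\int_{\mathbb T}\frac{\mu(z)}{z^2}|dz|^2.$$
Split the lift of $\mu$ as $\mu^0+\mu'$, where $\mu^0$ is the part in the $\beta$-invariant lift $\tilde U$ of $U_\beta$. For small $\ell_0$ the support of $\mu'$ misses the $1$-neighborhood of $\tilde U$.

The contribution of $\mu^0$ to $d\ell$ is $\ell\operatorname{Re}a_\beta$. The complement of the collar in $A$ has $|dw|^2$-area $O(\ell^2)$. Unfolding and \eqref{sum} give $\int_A|\mu|^2|dw|^2\lesssim\|\mu\|_2^2$. By Cauchy--Schwarz, $\mu'$ contributes $O(\ell\|\mu\|_2)$. This proves (1).

Now let $K_\beta\le1/4$. The function $p=F'/F$ is holomorphic and periodic on the whole strip. By \eqref{ratio}, $\mu^0$ contributes
$$\frac{a_\beta}2\int_0^\ell p^2dx=\frac{a_\beta\ell}2\,(1+O(K_\beta))$$
to $d\cL$. Since $dc_\beta=d\cL/\ell-c_\beta\,d\log\ell$, part (2) will follow from
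\begin{equation}\label{aux}
|J|\lesssim\ell\|\mu\|_2,\qquad\text{where }J=\int_{\mathbb T}\frac{\mu'(z)}{z^2}|dz|^2.
\end{equation}

{\em Step 1: reduction to a shell.} Let $R=\{(z,t):b\ell\le t/|z|\le2b\ell\}/\langle\beta\rangle$. Since $|\cL|\le2\ell$, the element $\beta$ moves these points by at most $2\ell+2/b$. Fix $b$ large and then $\ell_0$ small, so that this is less than both $1/2$ and the Margulis constant. By acylindricity $\beta$ is primitive in $\Gamma$, so $R$ embeds in $M_Y$. With $\eta=t/|z|$, the volume element is $|z|^{-2}|dz|^2\,\eta^{-3}d\eta$. The $|z|^{-2}|dz|^2$-area of $\mathbb T$ is $O(\ell)$, so ${\rm vol}(R)\lesssim1/\ell$.

Put $h'=h^{\mu'}$ and consider its component
$$k(z,t)=3t^2h'(\partial_{\bar z},\partial_{\bar z})=\frac3\pi\int\frac{t^6\mu'(\zeta)}{(t^2+|z-\zeta|^2)^4}|d\zeta|^2,\qquad |k|\lesssim|h'|.$$
The substitution $\zeta=z\xi$ gives
$$\int_{\mathbb T}\frac{k(z,\eta|z|)}{z^2}|dz|^2=J\cdot\frac3\pi\int\frac{\eta^6}{(\eta^2+|1-\xi|^2)^4}\,\frac{\xi}{\bar\xi}\,|d\xi|^2.$$
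The factor multiplying $J$ tends to $1$ as $\eta\to0$, so its modulus is at least $1/2$ on $R$ when $\ell_0$ is small. Apply Cauchy--Schwarz and integrate against $\eta^{-3}d\eta$ to get
\begin{equation}\label{shell}
|J|^2\ell^{-2}\lesssim\ell\int_R|h'|^2.
\end{equation}

{\em Step 2: the part of $R$ in the core.} Let $x=(z,t)\in R\cap C_2$. If $z\in\Omega$ then $\rho(z)\le4/\dist(z,\Lambda)^2$ by the Schwarz lemma, while the visual area density of $x$ at $z$ is $4/t^2$. As $x$ is outside the horoball at $z$, we get $\dist(z,\Lambda)\le e^2t\lesssim\ell|z|$.

On the other hand, $F$ is univalent and $|F'/F|\ge1/2$ on $\R$. Koebe's distortion theorem therefore gives $\dist(\zeta,\Lambda)\gtrsim|\zeta|$ on the support $F(\{|y|\le\pi/4\})$ of $\mu^0$. For small $\ell_0$ it follows that $|\zeta-z|\gtrsim|z|$ on this support, which thus has $m_x$-measure $O(\ell^2)$. By \eqref{visual} and Lemma \ref{energy},
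$$\int_{R\cap C_2}|h'|^2\lesssim\int_{C_2}|h^\mu|^2+|a_\beta|^2\ell^4\,{\rm vol}(R)\lesssim\|\mu\|_2^2.$$

{\em Step 3: the part of $R$ in the ends.} Let $x=x_s(z)\in R$ with $s\ge2$. The axis of $\beta$ lies in $\tilde C_2$, so $s\lesssim\log(1/\ell)$. The segment from $x$ to $\beta x$ avoids $\tilde C_{3/2}$, and outside this set the projection to $\Omega$ along normal rays is $1$-Lipschitz. So $z$ and $\beta z$ lie in one component of $\Omega$, at distance at most $1/2$. By acylindricity this is the component containing $\tilde U$, and the bound on the displacement gives $z\in\tilde U$. Thus $\mu'=0$ on $B(z,1)$.

Change coordinates so that $z=0$ and this component is uniformized by a map $\zeta+O(\zeta^3)$ on the unit disk. Then $x_s(z)=(0,e^{-s})$. A univalent meromorphic map with this expansion sends the disk of radius $r$ onto a set containing the disk of radius $r/2$. Taking $r=\tanh(1/2)$ shows that $\mu'=0$ on $|\zeta|<1/5$. On $|\zeta|\ge1/5$ the density of $m_{x_s(z)}$ is comparable to $e^{-2s}|\zeta|^{-4}$. Hence
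$$|h'(x)|^2\le4u^{\mu'}(x)\lesssim e^{-2s}u^{\mu'}(x_2(z))\le e^{-2s}u^\mu(x_2(z)).$$
The volume element in the ends is at most $e^{2s}dA\,ds$. Since $R$ embeds, Lemma \ref{energy} gives
$$\int_{R\setminus C_2}|h'|^2\lesssim\log(1/\ell)\|\mu\|_2^2.$$
Inserting Steps 2 and 3 into \eqref{shell} yields $|J|^2\ell^{-2}\lesssim\ell\log(1/\ell)\|\mu\|_2^2$, which implies \eqref{aux}. \eproof

\subsection{Proof of the bounds in Theorem \ref{linear}}
Put $\epsilon=\|\Phi_Y\|_2$. We may assume that $\epsilon$ is positive and smaller than any given universal constant, since otherwise $\hat Y=Y$ works. We will choose universal constants $\kappa\le1/40$ and $B$, and then take $\epsilon$ small in terms of them.

Let $\cC$ be the set of geodesics of length at most $\ell_0/2$ on $Y$. Using the values of $K_\beta$ at $Y$, define
$$\cP=\{\beta\in\cC:K_\beta>\kappa\},\qquad\cA=\{\beta\in\cC:B\epsilon<K_\beta\le\kappa\}.$$
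By Lemma \ref{collar}(1), $\sum_\cC\ell_\beta K_\beta^2\lesssim\epsilon^2$. In particular $\sum_\cP\ell_\beta\lesssim\epsilon^2/\kappa^2$ and $\sum_\cA\ell_\beta\lesssim B^{-2}$.

Put $e_\beta=c_\beta-1$, and let $Y_t$ be the flow line from $Y$ of the vector field
$$\mu=-\sum_{\beta\in\cP}\mu_\beta+\sum_{\beta\in\cA}2\bar e_\beta\,\mu_\beta.$$
Its Weil--Petersson speed is at most $v=\|\mu\|_2$, where
$$v^2=2\sum_\cP\ell_\beta+8\sum_\cA\ell_\beta|e_\beta|^2.$$
By \eqref{ratio}, $v(0)\lesssim\epsilon/\kappa$. Consider the maximal interval $[0,t_*)$ on which the flow exists and
\begin{equation}\label{boot}
v<\kappa,\qquad\ell_\beta<2\ell_\beta(0)\ \text{ on }\cC,\qquad K_\beta<10\kappa\ \text{ on }\cC\setminus\cP.
\end{equation}
On this interval Proposition \ref{lengths} gives $\dot\ell_\beta/\ell_\beta=-1+O(\kappa)$ on $\cP$. On $\cA$ it gives
$$\dot\ell_\beta/\ell_\beta=O(\kappa),\qquad\dot e_\beta=-e_\beta+O(\kappa|e_\beta|)+O(v).$$
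By Cauchy--Schwarz $\sum_\cA\ell_\beta|e_\beta|\lesssim v/B$. Therefore
$$\frac d{dt}v^2\le-(1-C\kappa-C/B)\,v^2,$$
where $C$ does not depend on $\kappa$ or $B$. Now fix $\kappa$ small and $B$ large, so that
$$v(t)\le v(0)e^{-t/4},\qquad\dot\ell_\beta\le-\ell_\beta/2\ \text{ on }\cP,\qquad\frac d{dt}|e_\beta|\le-\frac12|e_\beta|+Cv\ \text{ on }\cA.$$
Then $\int v\,dt\lesssim\epsilon$, so $\|\Phi_{Y_t}\|_2\lesssim\epsilon$ by Proposition \ref{lipschitz}. For the remaining curves of $\cC$ we have $|e_\beta(0)|\le2B\epsilon$ and $\dot e_\beta=O(v)$. Integrating gives
\begin{equation}\label{decay}
|e_\beta(t)|\le2\kappa e^{-t/2}+C\epsilon e^{-t/4}\ \text{ on }\cA,\qquad|e_\beta(t)|\lesssim\epsilon\ \text{ on }\cC\setminus(\cP\cup\cA).
\end{equation}

For $\beta\in\cC\setminus\cP$, \eqref{recover} now gives $K_\beta\le4\kappa+C\epsilon$. By Proposition \ref{lengths}(1), $\log\ell_\beta$ changes by at most $8\kappa+C\epsilon$. So for small $\epsilon$ all the inequalities \eqref{boot} hold with room to spare. The Teichm\"uller speed is at most $\|\mu\|_\infty\le1$ and the Teichm\"uller metric is complete. Hence $t_*=\infty$.

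The path has Weil--Petersson length $O(\epsilon)$, so it converges to some $\hat Y$ satisfying (1). A curve outside $\cC$ has $\dot\ell/\ell=O(v)$ whenever $\ell\le\ell_0$, so its length stays above $\ell_0/4$. For large $t$, \eqref{decay} and \eqref{recover} give $K_\beta\lesssim\epsilon$ on $\cC\setminus\cP$. Lemma \ref{collar} then gives
$$\|\Phi_{Y_t}(z)\|\le C\epsilon+\tfrac32\sech^2d(z,\cP)\qquad\text{for all }z\in Y_t.$$
The lengths of the curves in $\cP$ tend to zero. So the last term tends to zero along points converging to a point of $\hat Y$ other than a node, and Lemma \ref{continuity} gives (2). \eproof

\section{Totally geodesic boundary}
\subsection{The derivative of the skinning map}
For $X\in\T_\tau$, each component of $X$ minus its nodes is one side of a quasifuchsian cover of $M_X$. The mirror images of the other sides form a point $\sigma(X)\in\T_\tau$. The skinning map $\sigma$ is antiholomorphic. It has a unique fixed point $Z=Z_\tau$, which is the only point of $\cG\cap\T_\tau$ (see \cite{Mc1,BBB}).

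The domain of discontinuity of $M_Z=\Hs/\Gamma$ has full measure, and its components are round disks $D_i$, no two of them complementary. Let $\Gamma_i$ be the stabilizer of $D_i$. Let $D_i^*$ be the complementary disk and $\rho_i^*$ its area density. By the formula for the derivative of the Bers embedding, $d\sigma_Z(\mu)=\bar\psi/\rho$, where on any component $D_0$
\begin{equation}\label{bers}
\psi(z)=\frac{12}\pi\int_{D_0^*}\frac{\mu(\zeta)}{(\zeta-z)^4}|d\zeta|^2.
\end{equation}
When $\mu=\bar\phi/\rho$ we write $\psi=T\phi$. The Schwarzian of one side of a quasifuchsian manifold vanishes on the Fuchsian locus, and there its derivative with respect to the other side is $\bar\psi/\rho\mapsto-\psi/2$. This gives Vargas Pallete's formula \cite{VP} at $Z$:
\begin{equation}\label{hessian}
H(\bar\phi/\rho,\nu)=\frac12\int_Z(\phi-T\phi)\,\nu.
\end{equation}

\begin{theorem}\label{gap}
For every $N$ and $\tau$ we have $\|T\phi\|_2\le\left(1-\frac1{C\chi}\right)\|\phi\|_2$.
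\end{theorem}

{\bf Proof:} Let $\phi_i$ be the holomorphic quadratic differential on $D_i^*$ obtained by reflecting $\phi|_{D_i}$. By the reproducing formula, the contribution of $D_i$ to \eqref{bers} is $\phi_i$. So $\psi=T\phi=\sum_{i\ne0}\phi_i$ on $D_0$. Put $\omega_i=\rho_i^*/\rho$ on $D_0$. The area density of a round disk at $z$ is $\frac4\pi\int|z-\zeta|^{-4}|d\zeta|^2$, integrated over its complement. Hence $\sum_{i\ne0}\omega_i=1$, and
$$G:=\sum_{i\ne0}\omega_i^{-1}\|\omega_i\psi-\phi_i\|^2=\sum_{i\ne0}\omega_i^{-1}\|\phi_i\|^2-\|\psi\|^2.$$
The integral of the last sum over $Z$ is the integral of $|\phi_i|^2/\rho_i^*$ over $\{(i,z):z\in D_i^*\}/\Gamma$, which equals $\|\phi\|_2^2$. Thus
\begin{equation}\label{defect}
\|\phi\|_2^2-\|\psi\|_2^2=\int_ZG\,dA.
\end{equation}

We bound $G$ below using the failure of $\omega_i$ to be holomorphic. Put $W=\omega_i^{-1/2}$. If the planes bounded by $D_0$ and $D_i$ are at distance $d>0$, making the circles concentric shows that $W=\cosh d+\sinh d\cosh r$. Here $r$ is the hyperbolic distance to the center of $D_0$. If the disks are tangent, take $D_0=\{y>0\}$ and $D_i=\{y<-1\}$. Then $W=1+1/y$, and we set $r=\infty$. In both cases
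\begin{equation}\label{W}
\tfrac12(W-1)\tanh r\le|\nabla W|\le W-1,\qquad|\nabla^2W|\lesssim W-1.
\end{equation}

Suppose $\omega_i(z)\le1/2$, and make $D_0$ the unit disk with $z=0$. By \eqref{W}, $W\asymp W-1\asymp W(0)$ on $B(0,1)$. On one of the annuli $0.2\le d(0,\cdot)\le0.3$ and $0.7\le d(0,\cdot)\le0.8$ we have $r\ge0.2$. There $|\bar\partial\omega_i|\asymp\omega_i(0)$ and $|\bar\partial^2\omega_i|\lesssim\omega_i(0)$, with $\bar\partial=\partial/\partial\bar z$. Let $\xi$ be a fixed radial bump function of integral one on that annulus. Since $\bar\partial(\omega_i\psi-\phi_i)=\psi\,\bar\partial\omega_i$,
$$\psi(0)=\int\xi\psi\,|dz|^2=-\int(\omega_i\psi-\phi_i)\,\bar\partial\!\left(\frac\xi{\bar\partial\omega_i}\right)|dz|^2.$$
By Cauchy--Schwarz, $\omega_i(z)\|\psi(z)\|^2\lesssim\int_{B(z,1)}\omega_i^{-1}\|\omega_i\psi-\phi_i\|^2dA$. At most one index has $\omega_i(z)>1/2$. Summing over the others and integrating over $Z$ gives
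\begin{equation}\label{weighted}
\int_Z(1-\max_i\omega_i)\|\psi\|^2dA\lesssim\int_ZG\,dA.
\end{equation}

Let $Z'$ be the complement in $Z$ of the cusp neighborhoods of area one. We claim that $1-\omega_i(z)\gtrsim1/\chi$ for $z$ over $Z'$. We may assume that $z$ lies in $V=\{\omega_i>1/2\}$, where $1-\omega_i\asymp W-1$. These sets are disjoint for different $i$, so $V/(\Gamma_0\cap\Gamma_i)$ embeds in $Z$ and has area at most $2\pi\chi$.

By \eqref{W}, $V$ contains the ball about $z$ of radius $\log\frac{\sqrt2-1}{W(z)-1}$. This proves the claim if $\Gamma_0\cap\Gamma_i$ is trivial. Otherwise the disks are tangent at a cusp, and in the coordinates above $\Gamma_0\cap\Gamma_i$ is the whole cusp group $\langle z\mapsto z+L\rangle$ of $\Gamma_0$. The area bound gives $L\lesssim\chi$. Over $Z'$ we have $y\le L$, so $W-1\ge1/L$, and the claim follows.

Fourier expansion in the disjoint cusp neighborhoods of area two shows that $\|\psi\|_2^2\lesssim\int_{Z'}\|\psi\|^2dA$. So \eqref{defect} and \eqref{weighted} give $\|\psi\|_2^2/\chi\lesssim\|\phi\|_2^2-\|\psi\|_2^2$. \eproof

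\subsection{Distance to the fixed point}
To use the gap away from $Z$ we transfer it to the sup norm.

\begin{lemma}\label{sup}
$\|T\phi\|_\infty\le\frac34\|\phi\|_\infty+C\|\phi\|_2$.
\end{lemma}

{\bf Proof:} Let $\mu=\bar\phi/\rho$ and $\psi=T\phi$. Let $\beta$ be a geodesic of small length $\ell$, acting on $D_0=\U$ by $z\mapsto e^\ell z$. On $D_0^*$, $\mu$ is infinitesimally equivalent to the mirror image of $\bar\psi/\rho$. Pairing both with $dz^2/z^2$ gives
$$\frac{\pi\ell}2|\psi_\beta|=\left|\int_{D_0^*/\langle\beta\rangle}\frac{\mu(z)}{z^2}|dz|^2\right|.$$
Each $D_i\subset D_0^*$ is disjoint from $\beta D_i$, so its radius is at most $\ell|z_i|/2$, where $z_i$ is its center. Thus $z^{-2}=z_i^{-2}(1+O(\ell))$ on $D_i$. Since $\mu$ is harmonic, its Euclidean mean over $D_i$ is $\mu(z_i)/3$. The annulus has $|z|^{-2}|dz|^2$-area $\pi\ell$, so $|\psi_\beta|\le(2/3+O(\ell))\|\phi\|_\infty$. This is at most $\frac34\|\phi\|_\infty$ when $\ell$ is below a universal $\ell_1$. Now apply Lemma \ref{collar}(2),(3) and $\|\psi\|_2\le\|\phi\|_2$. \eproof

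\begin{lemma}\label{locate}
If $X\in\T_\tau$ and $\|\Phi_X\|_\infty\le1/(C\chi\log\chi)$, then $X=Z^\mu$ for a harmonic $\mu$ with $\|\mu\|_\infty\le1/4$ and $\|\mu\|_\infty\lesssim\chi\log\chi\,\|\Phi_X\|_\infty$.
\end{lemma}

{\bf Proof:} Theorem \ref{gap}, Lemma \ref{sup} and $\|\phi\|_2\le\sqrt{2\pi\chi}\|\phi\|_\infty$ give
$$\|T^n\phi\|_\infty\lesssim\sqrt\chi\left(1-\tfrac1{C\chi}\right)^n\|\phi\|_\infty.$$
So there is an even $n\lesssim\chi\log\chi$ for which $T^n$ has sup operator norm at most $1/100$.

The Bers embedding extends the coordinate $Z^\mu\mapsto\mu$. It identifies $\T_\tau$ with a domain lying between the sup norm balls of radii $1$ and $3$. The Teichm\"uller metric $d_T$ is the Kobayashi metric, so $\sigma$ does not expand it, and $\|\mu\|_\infty/3\le d_T(0,\mu)\le\tanh^{-1}\|\mu\|_\infty$. By Cauchy's estimates, $\|\sigma^n(\mu)\|_\infty\le\|\mu\|_\infty/100+6\|\mu\|_\infty^2$ for $\|\mu\|_\infty\le1/2$. Hence $\sigma^n$ at least halves the distance to $Z$ on a ball of universal radius $r$.

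Apply this to the point at distance $m=\min(r,d_T(Z,X))$ from $Z$ on a geodesic to $X$. It gives $d_T(Z,\sigma^nX)\le d_T(Z,X)-m/2$. Therefore
$$m/2\le d_T(X,\sigma^nX)\le n\,d_T(X,\sigma X)\le n\tanh^{-1}(2\|\Phi_X\|_\infty),$$
where the last step is the Ahlfors--Weill theorem \cite{AW}. Our hypothesis forces $m<r$, so $m=d_T(Z,X)$ and the lemma follows. \eproof

{\bf Proof of Theorem \ref{geodesic}(1),(2):} The lower bound is Proposition \ref{lipschitz}. Put $\epsilon=\|\Phi_Y\|_2$ and take $\hat Y$ from Theorem \ref{linear}. If $\epsilon\le1/(C\chi\log\chi)$, Lemma \ref{locate} gives $\hat Y=Z^\mu$ with $Z\in\cG$ and $\|\mu\|_\infty\lesssim\epsilon\chi\log\chi$. By Lemma \ref{taylor},
$$\dwp(Y,\cG)\lesssim\epsilon+\|\mu\|_2\lesssim\epsilon\chi^{3/2}\log\chi.$$
For larger $\epsilon$, note that $\cG$ contains every maximally noded surface. The completed moduli space of genus $g$ has diameter $O(\sqrt g\log g)$ by Cavendish and Parlier \cite{CP}. So $\dwp(Y,\cG)\lesssim\sqrt\chi\log\chi$ for every $Y$, and (1) follows.

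Now suppose $\epsilon\le C^{-1}\chi^{-3}$, and write $\mu=\bar\phi/\rho$. By Proposition \ref{lipschitz}, $\|\Phi_{\hat Y}\|_2\lesssim\epsilon$. Apply Lemma \ref{taylor} at $Z$ with $\nu=\overline{(\phi-T\phi)}/\rho$. By \eqref{hessian} and $\|\nu\|_1\lesssim\sqrt\chi\|\nu\|_2$,
$$\|\phi-T\phi\|_2\lesssim\epsilon+\sqrt\chi\,\|\mu\|_\infty^2\lesssim\epsilon+\chi^{5/2}(\log\chi)^2\epsilon^2\lesssim\epsilon.$$
Theorem \ref{gap} gives $\|\mu\|_2=\|\phi\|_2\lesssim\chi\epsilon$, which proves (2). \eproof

\subsection{Sharpness}
\begin{lemma}\label{thin}
Let $\tau=\emptyset$, and suppose that two of the disks $D_i$ bound planes at distance $d>0$. Then the $L^2$ operator norm of $T$ is at least $1-Cd$.
\end{lemma}

{\bf Proof:} We may assume $d$ is small. Put $a=e^{-d}$, $D_0=\{|z|>1\}\cup\{\infty\}$ and $D_1=\{|z|<a\}$. Reflecting each disk into the other gives $\{|z|>1/a\}\cup\{\infty\}\subset D_0$ and $\{|z|<a^2\}\subset D_1$. As in \cite{Bas}, each of these embeds in $Z$, because $\Gamma_0\cap\Gamma_1$ is trivial.

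Define $\mu$ on $Z$ to be $(1-|z|^2/a^2)^2$ on the second disk and zero elsewhere. Then $\|\mu\|_2^2\le4\pi/3$. Its lift has modulus at most one, so its integral over the unit disk is $\pi/3+O(d)$. Thus the differential \eqref{bers} has $\|\psi(\infty)\|=1+O(d)$. The mean value inequality on circles in the first disk gives
$$\|\psi\|_2^2\ge\frac{4\pi}3\left(1-(1-a^2)^3\right)\|\psi(\infty)\|^2.$$
The harmonic representative of $\mu$ has norm at most $\|\mu\|_2$, so the lemma follows. \eproof

{\bf Proof of Theorem \ref{geodesic}(3):} For even $n\ge6$ take the right-angled L\"obell polyhedron (see \cite{Ves}). Its faces are two regular $n$-gons, perpendicular to an axis of rotational symmetry, and two rings of $n$ pentagons. Color each ring alternately, using four colors in all. This defines a homomorphism onto $(\mathbb Z/2)^4$ from the group generated by reflections in the pentagons. The kernel is torsion free and preserves orientation. So sixteen copies of the polyhedron glue to a compact hyperbolic manifold $N_n$ with totally geodesic boundary. It is acylindrical, and $\chi=8(n-4)$.

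The distance from the axis to the plane of any pentagon is the inradius $r$ of the $n$-gons, and $\cosh r=\cos(\pi/4)/\sin(\pi/n)$. So each pentagon projects to an interval of length $O(e^{-r})=O(1/n)$ on the axis. Each ring meets one $n$-gon and the two rings meet each other. Hence the planes of the $n$-gons are at distance $O(1/n)$.

By \eqref{hessian}, $\frac12(I-T)$ is the Hessian of $V_R$, so $T$ is self-adjoint over $\R$. Its spectrum is symmetric since $T(i\phi)=-iT\phi$. By Lemma \ref{thin} it has an eigenvector $\phi$ with eigenvalue $\lambda\ge1-C/\chi$. Put $Y_s=Z^{s\bar\phi/\rho}$. As $Z$ is isolated in $\cG$,
$$\lim_{s\to0}\frac{\dwp(Y_s,\cG)}{\|\Phi_{Y_s}\|_2}=\frac2{1-\lambda}\gtrsim\chi.$$
This also shows that Theorem \ref{gap} has the sharp order. \eproof

{\bf Proof of optimality in Theorem \ref{linear}:} For the first bound, take any $N$ and let $Y_k\in\T(S)$ converge to a maximally noded surface $Z$. Then $\|\Phi_{Y_k}\|_2\to0$. Suppose $\dwp(Y_k,\hat Y_k)\to0$ and $\|\Phi_{\hat Y_k}\|_\infty\to0$. The nodes of $\hat Y_k$ are eventually among those of $Z$, so we may assume that they form a fixed multicurve $\tau$. By Lemma \ref{locate}, $\hat Y_k\to Z_\tau$. Hence $Z_\tau=Z$, the stratum is a point, and $\hat Y_k=Z$. Proposition \ref{lipschitz} now gives $\dwp(Y_k,\hat Y_k)\gtrsim\|\Phi_{Y_k}\|_2$.

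For the second, suppose that (1) held with a universal $C$ while $\|\Phi_{\hat Y}\|_\infty=o(\|\Phi_Y\|_2)$. For each fixed $N$, Lemmas \ref{locate} and \ref{taylor} would give $\dwp(Y,\cG)\le(C+o(1))\|\Phi_Y\|_2$ as $\|\Phi_Y\|_2\to0$. This contradicts Theorem \ref{geodesic}(3). \eproof

\end{document}
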